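# Riemannian functional data analysis without cut-locus assumptions: minimax regression and generic limit theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Principal component analysis and regression for manifold-valued curves linearize the data at an estimated Fréchet mean curve. Existing theory assumes that the data avoid the cut locus of the mean, and that the mean is unique and nondegenerate at all times. We delete the first assumption, with no density or path regularity in its place, and determine what happens generically without the second.

For nondegenerate mean curves, the covariance operator is estimated at the root-$n$ rate, and functional linear regression has exactly the Euclidean minimax rate. This answers a question of Lin and Yao. For an arbitrary law, almost every small perturbation has a unique Fréchet mean obeying the classical central limit theorem. Mean *curves*, however, can jump stably. The generic integrated squared error is then of order $n^{-1/2}$, which also caps the regression rate.

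## 1. Introduction

### Previous results

Dai and Müller [DM] and Lin and Yao [LY] proved root-$n$ rates for the mean, covariance and principal components of a manifold-valued process. Lin and Yao require Lipschitz paths, a uniformly nondegenerate mean curve, and a fixed distance between the data and the cut locus of the mean. On a compact manifold, the last condition excludes every process whose marginals have full support.

Later work treats discretely observed curves [DLM, SLY]. Chang and Hu [CH] obtain minimax rates for the mean, covariance and principal components in that setting. They assume that the squared distance to every possible observation is $C^2$ and strongly convex on one chart.

For regression, suppose that the eigenvalues decay like $k^{-\alpha}$ and the slope coefficients like $k^{-\rho}$. The Euclidean minimax rate of Hall and Horowitz [HH] is
$$r_n=n^{-(2\rho-1)/(\alpha+2\rho)}.$$
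On manifolds, [LY, Theorems 8 and 9] give $n^{-(2\rho-1)/(4\alpha+2\rho+2)}$ for principal component regression and $n^{-(2\rho-\alpha)/(\alpha+2\rho)}$ for Tikhonov regularization. They leave the minimax problem open, and I know of no later improvement.

More is known for a single random point. The cut locus of a Fréchet mean has probability zero [LB, LH]. The central limit theorem (CLT) of [BP] was extended across the cut locus by Hotz, Le and Wood [HLW]. Qiu, Yao and Yu [QYY] recently removed their remaining geometric hypotheses. That theorem still assumes a continuous density near the cut locus, a unique mean and a positive definite Hessian. When the Hessian degenerates, slower "smeary" limits occur [HoH, EH, N].

### New results

1. At a Fréchet mean of **any** law, the logarithm is Lipschitz in its base point in $L^1$, with a constant depending only on the manifold (Theorem 1).
2. The usual covariance estimator satisfies a risk bound valid for **every** measurable process (Theorem 2).
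3. The classical CLT holds after almost every small perturbation of **any** law, with no density assumption. The corresponding rate for curves is $n^{-1/2}$ in squared loss, and this is sharp (Theorem 3).
4. The minimax regression rate is $r_n$ for nondegenerate mean curves. When the mean may jump, it is $\max(r_n,n^{-1/2})$ up to logarithms (Theorem 4). When the data avoid the cut locus, the original estimators of [LY] attain $r_n$ (Theorem 5).

## 2. Setting and statements

Let $M$ be a compact connected smooth Riemannian manifold without boundary, of dimension $m\ge1$ and diameter $D$. Put $\ell(p,x)=d(p,x)^2/2$. A *Fréchet mean* of a random point $X$ is any minimizer of $F(p)=\mathbb E\,\ell(p,X)$.

A *logarithm* of $x$ at $p$ is a vector $v\in T_pM$ with $\exp_pv=x$ and $|v|=d(p,x)$. Fix a Borel choice $\operatorname{Log}_px$. Let $\Pi_{q\to p}$ be parallel transport from $q$ to $p$ along the geodesic determined by $\operatorname{Log}_pq$.

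Constants $c,C>0$ may change from line to line. They depend only on $M$, on their subscripts, and, in the regression results, on the class parameters $A,\alpha,\rho$.

### 2.1 Stability of the logarithm

Define
$$\Omega_\delta(p,x)=\sup|\Pi_{q\to p}v'-v|.$$
The supremum is over $d(p,q)\le\delta$, all logarithms $v,v'$ of $x$ at $p,q$, and transport along all minimizing geodesics. This function is upper semicontinuous in $x$ and at most $2D$.

**Theorem 1.** For every random point $X$, every Fréchet mean $\mu$ of $X$, and every $\delta>0$,
$$\mathbb E\,\Omega_\delta(\mu,X)\le C\delta .$$

The $L^2$ analogue is false. On the circle, a positive continuous density at the antipode gives $\mathbb E\,\Omega_\delta^2\asymp\delta$. The statistical arguments must therefore work with $L^1$ control.

### 2.2 Principal components

Let $X(t)$, $t\in[0,1]$, be any jointly measurable $M$-valued process. We observe independent copies $X_1,\dots,X_n$ and write $P_n$ for the sample average.

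Let $\mu(t)$ and $\hat\mu(t)$ be measurable choices of minimizers of $F_t(p)=\mathbb E\,\ell(p,X(t))$ and $P_n\ell(p,X(t))$. Let $\mathscr H$ be the separable Hilbert space of square-integrable vector fields along $\mu$ [LY, Theorem 1]. Put
$$V=\operatorname{Log}_\mu X,\qquad \hat V_i=\Pi_{\hat\mu\to\mu}\operatorname{Log}_{\hat\mu}X_i,\qquad 
\mathcal C=\mathbb E\,V\otimes V,\qquad \hat{\mathcal C}=P_n\hat V\otimes\hat V .$$
Thus $\hat{\mathcal C}$ is the estimator of [LY], transported isometrically to $\mathscr H$.

Define
$$\kappa(t)=\inf_{p\ne\mu(t)}\frac{F_t(p)-F_t(\mu(t))}{d(p,\mu(t))^2},\qquad 
\delta_n(t)=\min\Big\{1,\frac1{\sqrt n\,\kappa(t)}\Big\},$$
and set $a_n=\int_0^1\delta_n$ and $e_n=\int_0^1\delta_n^2$. We allow $\kappa(t)=0$. Some point is at distance at least $D/2$ from $\mu(t)$, so $\kappa\le2$ and $\delta_n\ge n^{-1/2}/2$.

**Theorem 2.** For every process, every $n$ and every $k\ge1$,
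$$\Big\|\int_0^1d(\hat\mu,\mu)^2\,dt+\|\hat{\mathcal C}-\mathcal C\|_{HS}^2\Big\|_{L^k}\le C_k\,e_n. \tag{1}$$

Suppose also that $\int\kappa^{-2}<\infty$, and that for almost every $t$ the function $F_t$ has a second-order Taylor expansion at $\mu(t)$, with Hessian $H_t$. Then $\sqrt n\operatorname{Log}_\mu\hat\mu$ converges in law in $\mathscr H$ to a centered Gaussian with the covariance of $t\mapsto H_t^{-1}V(t)$.

The mean bound in (1) is a standard M-estimation estimate. The covariance bound is new. Since $e_n\le n^{-1}\int\kappa^{-2}$, finiteness of this integral alone gives root-$n$ rates for the covariance. Root-$n$ rates for its eigenvalues and simple eigenfunctions follow by standard perturbation bounds [B, Lemmas 4.2–4.3]. The assumptions of [LY] imply the stronger condition $\inf_t\kappa(t)>0$.

### 2.3 Almost every law

For points $x_1,\dots,x_N\in M$, regarded also as constant curves, and a process law $P$, put
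$$P_\theta=\frac{P+\sum_j\theta_j\delta_{x_j}}{1+\sum_j\theta_j},\qquad\theta\in[0,1]^N .$$
A subscript $\theta$ denotes population quantities under $P_\theta$, from which the sample is now drawn.

**Theorem 3.** There are points $x_1,\dots,x_N$, depending only on $M$, with the following properties. Let $P$ be arbitrary, let $0<\tau\le1$, and let $\theta$ be uniform on $[0,\tau]^N$.

**(a)** For every $t$ and $u>0$, $\Pr\{\kappa_\theta(t)\le u\}\le Cu/\tau$. Averaging over $\theta$ and the sample,
$$\mathbb E\Big[\int_0^1 d(\hat\mu,\mu_\theta)^2\,dt+\|\hat{\mathcal C}-\mathcal C_\theta\|_{HS}^2\Big]\le\frac C{\tau\sqrt n}. \tag{2}$$

**(b)** Fix $t$. For almost every $\theta$, the mean $\mu_\theta(t)$ is unique, and the Fréchet function has a second-order expansion there with positive definite Hessian $H$. Moreover,
$$\sqrt n\operatorname{Log}_{\mu_\theta(t)}\hat\mu(t)\Rightarrow N(0,H^{-1}\Sigma H^{-1}),\qquad \Sigma=\operatorname{Cov}_\theta V(t).$$

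**(c)** Suppose some law on $M$ has exactly two Fréchet means. Then there is a fixed $P$ such that, for all small $\tau$ and all large $n$, every estimator $\tilde\mu$ satisfies
$$\mathbb E\int_0^1d(\tilde\mu,\mu_\theta)^2\,dt\ge c_\tau n^{-1/2}.$$

Taking constant curves, (b) applies to every probability measure on $M$. In this precise sense, nonuniqueness and smeariness almost never occur.

The hypothesis in (c) holds on spheres: take the uniform law on an equator. It also holds whenever two points are joined by exactly two minimizing geodesics: put equal masses at those points. This covers flat tori, real projective spaces and $SO(3)$.

### 2.4 Regression

The model of [LY] is
$$Y=y_0+\langle V,b\rangle+\varepsilon,\qquad \beta(t)=\exp_{\mu(t)}b(t).$$
We assume $|b(t)|\le D$, which is automatic when $b=\operatorname{Log}_\mu\beta$. Let $(\lambda_k,\phi_k)$ be the positive eigenvalues of $\mathcal C$, in decreasing order, with their eigenfunctions. Fix $\alpha>1$, $\rho>\alpha/2$ and $A\ge1$, and assume:

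- **(R1)** $\mathbb E[\varepsilon\mid X]=0$ and $\mathbb E[\varepsilon^2\mid X]\le A$.
- **(R2)** $A^{-1}k^{-\alpha}\le\lambda_k\le Ak^{-\alpha}$, and $b=\sum_k b_k\phi_k$ with $|b_k|\le Ak^{-\rho}$.
- **(R3)** $\langle\mathcal Ch,h\rangle^{1/2}\le A\,\mathbb E|\langle V,h\rangle|$ for all $h\in\mathscr H$.

By Hölder's inequality, (R3) follows from the bounded-kurtosis condition commonly used in the Euclidean theory [YC]. We consider two classes of laws satisfying (R1)–(R3):
$$\mathcal P_{\rm reg}:\ \int_0^1\kappa^{-2}\le A,\qquad\qquad 
\mathcal P_{\rm gen}:\ |\{t:\kappa(t)\le u\}|\le Au\ \text{ for all }u>0.$$
Markov's inequality gives $\mathcal P_{\rm reg}\subset\mathcal P_{\rm gen}$. By Theorem 3(a), the condition on $\kappa$ defining $\mathcal P_{\rm gen}$ holds on average after perturbing any process.

**The estimator.** Let $K=\lceil n^{1/(\alpha+2\rho)}\rceil$, and let $(\hat\lambda_k,\hat\phi_k)$ be the eigenpairs of $\hat{\mathcal C}$. Define standardized scores and weights by
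$$z_i=\big(\hat\lambda_k^{-1/2}\langle\hat V_i,\hat\phi_k\rangle\big)_{k\le K},\qquad w_i=\big(1+|z_i|^2/K\big)^{-1}.$$
Then set
$$\hat\vartheta=(P_nwzz^{\top})^{-1}P_n[wz(Y-\bar Y)],\qquad 
\hat b=\sum_{k\le K}\hat\lambda_k^{-1/2}\hat\vartheta_k\hat\phi_k,\qquad 
\hat\beta=\exp_{\hat\mu}\big(\Pi_{\hat\mu\to\mu}^{-1}\hat b\big).$$
If $\hat\lambda_K=0$, put $\hat b=0$. All computations can be made along $\hat\mu$, so the estimator does not use $\mu$. It is principal component regression with Mallows-type leverage weights. Taking $w_i=1$ gives the estimator of [LY].

Write $\mathcal R(\tilde\beta)=\mathbb E\int_0^1d(\tilde\beta,\beta)^2\,dt$.

**Theorem 4.** Let $A$ be sufficiently large in terms of $M,\alpha,\rho$. For all large $n$,
$$c\,r_n\le\inf_{\tilde\beta}\sup_{\mathcal P_{\rm reg}}\mathcal R(\tilde\beta)\le\sup_{\mathcal P_{\rm reg}}\mathcal R(\hat\beta)\le C\,r_n, \tag{3}$$
$$c\,(r_n+n^{-1/2})\le\inf_{\tilde\beta}\sup_{\mathcal P_{\rm gen}}\mathcal R(\tilde\beta)\le\sup_{\mathcal P_{\rm gen}}\mathcal R(\hat\beta)\le C\,(r_n+n^{-1/2})\log^2n. \tag{4}$$
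The upper bounds hold for every $A\ge1$.

Thus crossing the cut locus costs nothing in rate. Jumps of the mean cost a power of $n$ exactly when $\rho>\alpha/2+1$.

**Theorem 5.** Assume (R1), (R2) and $\int\kappa^{-2}\le A$. In place of (R3), assume as in [LY] that $X(t)$ stays at distance at least $1/A$ from the cut locus of $\mu(t)$.

**(a)** Unweighted principal component regression has risk at most $Cr_n$. The eigenvalue bounds in (R2) may be replaced by the spacing condition $\lambda_k-\lambda_{k+1}\ge A^{-1}k^{-\alpha-1}$ of [LY].

**(b)** If $\rho<\alpha+1/2$, the Tikhonov estimator $\tilde b=(\hat{\mathcal C}+K^{-\alpha})^{-1}P_n[\hat V(Y-\bar Y)]$ also gives risk at most $Cr_n$.

For large $A$, this rate is minimax under these assumptions. The restriction in (b) is the usual saturation limit of Tikhonov regularization.

## 3. Proof of Theorem 1

We use the standard semiconcavity inequality. For every logarithm $v$ of $x$ at $p$,
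$$\ell(\exp_p\xi,x)\le\ell(p,x)-\langle v,\xi\rangle+C|\xi|^2\qquad(\xi\in T_pM). \tag{5}$$
To see this, let $\gamma(s)=\exp_p(sv)$ and transport $\xi$ to a parallel field $\xi(s)$. The left side is at most the energy of the path $s\mapsto\exp_{\gamma(s)}((1-s)\xi(s))$. This energy is smooth in $(v,\xi)$. At $\xi=0$ its value is $\ell(p,x)$ and its gradient is $-v$. Compactness gives (5) for $|\xi|\le1$, and boundedness gives it for $|\xi|>1$.

Averaging (5) at a minimizer gives
$$\mathbb E\,V(t)=0,\qquad P_n\hat V(t)=0. \tag{6}$$

We also need a classical estimate for convex functions (compare [EG, §6.3]). Write
$$\mathcal A_rg(a)=\frac1{|B(a,r)|}\int_{B(a,r)}g-g(a).$$

**Lemma 6.** Let $g$ be convex on a neighborhood of $\bar B(a,2r)\subset\mathbb R^k$, and let $y\in\partial g(a)$. Then
$$0\le g(a+h)-g(a)-\langle y,h\rangle\le2^k\mathcal A_{2r}g(a)\qquad(|h|\le r), \tag{7}$$
$$\operatorname{diam}\partial g\big(\bar B(a,r/2)\big)\le2^{k+2}r^{-1}\mathcal A_{2r}g(a). \tag{8}$$

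*Proof.* Subtract the supporting affine function, so that $g\ge0$ and $g(a)=0$. By convexity, $g(a+h)$ is at most the average of $g$ over $B(a+h,r)\subset B(a,2r)$. This proves (7).

Let $y'$ be a subgradient at a point of $\bar B(a,r/2)$. Moving a distance $r/2$ in direction $y'$ gives $r|y'|/2\le\max_{\bar B(a,r)}g$. This proves (8). ∎

*Proof of Theorem 1.* On a ball of fixed small radius in $T_\mu M$, define
$$g_x(\xi)=B|\xi|^2-\ell(\exp_\mu\xi,x).$$
Let $q=\exp_\mu\xi$, and let $v'$ be a logarithm of $x$ at $q$. On this ball,
$$\operatorname{Log}_q(\exp_\mu\zeta)=(d\exp_\mu)_\xi(\zeta-\xi)+O(|\zeta-\xi|^2).$$
Insert this in (5) at $q$. For $B$ large, depending only on $M$, it shows that
$$2B\xi+(d\exp_\mu)_\xi^*v'=\Pi_{q\to\mu}v'+O(|\xi|)$$
is a subgradient of $g_x$ at $\xi$. In particular, $g_x$ is convex.

For small $\delta$, (8) therefore gives
$$\Omega_\delta(\mu,x)\le C\delta+\operatorname{diam}\partial g_x(\bar B(0,\delta))\le C\delta+C\delta^{-1}\mathcal A_{4\delta}g_x(0).$$
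The last term is linear in $g_x$, so we can average it exactly. Since $\mu$ minimizes $F$,
$$\mathbb E\,\mathcal A_{4\delta}g_X(0)\le16B\delta^2-\mathcal A_{4\delta}(F\circ\exp_\mu)(0)\le16B\delta^2.$$
This proves the theorem for small $\delta$. The bound $\Omega_\delta\le2D$ covers the rest. ∎

Letting $\delta\downarrow0$ shows that $\partial g_X(0)$ is almost surely a singleton. We recover the known fact that $\ell(\cdot,X)$ is almost surely differentiable at $\mu$ [LB, LH].

## 4. Proof of Theorem 2

Put
$$\Delta_i=\hat V_i-V_i,\qquad R(t)=d(\hat\mu(t),\mu(t)),\qquad S(t)=P_n|\Delta(t)|.$$
We first prove that
$$\|R(t)\|_{L^k}+\|S(t)\|_{L^k}\le C_k\,\delta_n(t)\qquad(k\ge1). \tag{9}$$
Fix $t$ and suppress it. We may assume $\delta:=\delta_n(t)=1/(\sqrt n\kappa)<1$. Let
$$W(r)=\sup_{d(p,\mu)\le r}\big|(P_n-\mathbb E)[\ell(p,X)-\ell(\mu,X)]\big|.$$
The loss is $D$-Lipschitz in $p$. For $s\le r$, a ball of radius $r$ can be covered by $(Cr/s)^m$ balls of radius $s$. Hoeffding's inequality and Dudley's chaining bound [VW, Corollary 2.2.5] give
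$$\Pr\{W(r)\ge ur/\sqrt n\}\le2e^{-u^2/C}.$$

Let $E_0=\{R\le\delta\}$ and $E_j=\{2^{j-1}\delta<R\le2^j\delta\}$ for $j\ge1$. On $E_j$ with $j\ge1$, empirical minimality gives
$$W(2^j\delta)\ge F(\hat\mu)-F(\mu)\ge\kappa4^{j-1}\delta^2=2^{j-2}\,\frac{2^j\delta}{\sqrt n}.$$
Hence $\Pr(E_j)\le Ce^{-4^j/C}$ for all $j\ge0$.

On $E_j$ we also have $S\le P_n\Omega_{2^j\delta}(\mu,X)$. This is an average of bounded independent variables, and Theorem 1 bounds its mean. Thus
$$\|P_n\Omega_{2^j\delta}(\mu,X)\|_{L^{2k}}\le C2^j\delta+C_kn^{-1/2}\le C_k2^j\delta.$$
Hölder's inequality now gives
$$\|R+S\|_{L^k}\le C_k\delta\sum_j2^j\Pr(E_j)^{1/(2k)}\le C_k\delta,$$
which proves (9).

Let $\mathcal C_n=P_nV\otimes V$. Since $|V(t)|,|\hat V_i(t)|\le D$, the kernel of $\hat{\mathcal C}-\mathcal C_n$ at $(s,t)$ has norm at most $D(S(s)+S(t))$. Therefore
$$\|\hat{\mathcal C}-\mathcal C_n\|_{HS}^2\le4D^2\int_0^1S^2.$$
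The operator $\mathcal C_n-\mathcal C$ is an average of bounded, centered, independent elements of a Hilbert space. Its Hilbert–Schmidt norm therefore has $L^k$ norm at most $C_kn^{-1/2}$. These bounds, (9) and Minkowski's integral inequality prove (1).

For the limit law we use [V, Theorem 5.23]. It states that a consistent M-estimator is asymptotically linear when the loss is Lipschitz, is almost surely differentiable at the optimum, and has an expectation with a nonsingular second-order expansion there.

All these conditions hold for almost every $t$, by (9), Section 3 and $H_t\succeq2\kappa(t)I$. Thus
$$\sqrt n\big(\operatorname{Log}_{\mu(t)}\hat\mu(t)-H_t^{-1}P_nV(t)\big)\to0\quad\text{in probability}. \tag{10}$$
By (9), the left side has $L^4$ norm at most $C/\kappa(t)$. Its second moment therefore tends to zero and is dominated by $C\kappa(t)^{-2}$. Integrating in $t$ and applying the Hilbert space CLT finishes the proof. ∎

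## 5. Proof of Theorem 3

### 5.1 The points $x_j$

Choose $r_0>0$ so that $10r_0$ is below the injectivity radius and $\operatorname{Hess}\ell(\cdot,x)\succeq I/2$ on $B(x,4r_0)$ for all $x$. Let $x_1,\dots,x_N$ be an $r_1$-net, where $r_1$ is sufficiently small compared with $r_0$. Put $\Phi(p)=(\ell(p,x_j))_{j\le N}$.

**Lemma 7.**

1. If a law is supported in $\bar B(p,r_0)$ and its logarithm at $p$ has mean zero, then $F(q)-F(p)\ge c\,d(p,q)^2$ for all $q$.
2. For every $p$, the vectors $\operatorname{Log}_px_j$ with $d(p,x_j)\le r_0$ span $T_pM$ and have $0$ in their convex hull.
3. $|\Phi(p)-\Phi(q)|\ge c\,d(p,q)$ for all $p,q$.
4. Some law on $\{x_1,\dots,x_N\}$ with all weights positive has at least two Fréchet means.

*Proof.* (1) On $B(p,3r_0)$, use $\nabla F(p)=0$ and $\operatorname{Hess}F\succeq I/2$. Outside this ball, $F(q)\ge2r_0^2$, whereas $F(p)\le r_0^2/2$.

(2) For any unit vector $e$, a net point within $r_1$ of $\exp_p(r_0e/2)$ satisfies $\langle\operatorname{Log}_px_j,e\rangle>0$. So no closed half-space with the origin on its boundary contains all these vectors.

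(3) Put $r=d(p,q)$. If $r\ge4r_1$, a net point within $r_1$ of $p$ gives
$$\ell(q,x_j)-\ell(p,x_j)\ge r(r-2r_1)/2\ge r_1r.$$
If $0<r<4r_1$, extend the geodesic from $q$ through $p$ by length $r_0$, ending at $y$. The function $\ell(q,\cdot)-\ell(p,\cdot)$ is at least $r_0r$ at $y$ and is $Cr$-Lipschitz on $B(y,r_0)$. At a nearby net point it is at least $(r_0-Cr_1)r$.

(4) We use the classical topological obstruction to continuous averaging (compare [E]). Suppose the mean were always unique. By compactness, it would be a continuous function on the open simplex of weights.

Assign to $p$ weights proportional to $(2r_1-d(p,x_j))_++s$. For small $s>0$, nearly all the mass lies in $B(p,2r_1)$, uniformly in $p$. The resulting mean is then within $5r_1$ of $p$. This defines a map $M\to M$ that is homotopic to the identity and factors through a convex set. Hence $M$ is contractible, contradicting $H_m(M;\mathbb Z/2)\ne0$. ∎

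### 5.2 Part (a)

Generic quadratic growth under linear perturbations is a familiar idea in optimization [DL]. We need a quantitative form.

Fix $t$. Put
$$G_\theta(p)=F_t(p)+\langle\theta,\Phi(p)\rangle,\qquad g(\theta)=-\min_pG_\theta(p).$$
For $\theta\in[0,1]^N$, $G_\theta$ is the Fréchet function of $P_\theta$ times a factor in $[1,N+1]$. The function $g$ is convex and $C$-Lipschitz on $\mathbb R^N$, and $-\Phi(\mu_\theta)\in\partial g(\theta)$.

Let $\nu$ be the distributional Laplacian of $g$, restricted to $[-2\tau,3\tau]^N$. It is a positive measure. Testing against a cutoff and integrating by parts once bounds its mass by $C\tau^{N-1}$. The Hardy–Littlewood weak-type inequality for $\nu^*(\theta)=\sup_{s>0}s^{-N}\nu(B(\theta,s))$ gives
$$\Pr\{\nu^*(\theta)>v\}\le C/(\tau v). \tag{11}$$

For $\theta\in[0,\tau]^N$ and $r\le\tau$, the spherical mean formula for subharmonic functions yields
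$$\mathcal A_{2r}g(\theta)\le C\int_0^{2r}s^{1-N}\nu(B(\theta,s))\,ds\le Cr^2\nu^*(\theta).$$
Use (7) for $|h|\le\tau$ and the Lipschitz bound for $|h|>\tau$. With $\Lambda=C(\tau^{-1}+\nu^*(\theta))$, we obtain
$$g(\theta+h)\le g(\theta)-\langle\Phi(\mu_\theta),h\rangle+\Lambda|h|^2\qquad(h\in\mathbb R^N).$$
Also $g(\theta+h)\ge-G_\theta(p)-\langle h,\Phi(p)\rangle$ for every $p$. Combining these inequalities and optimizing over $h$,
$$G_\theta(p)-G_\theta(\mu_\theta)\ge\frac{|\Phi(p)-\Phi(\mu_\theta)|^2}{4\Lambda}.$$

Lemma 7(3) gives $\kappa_\theta(t)\ge c/\Lambda$. Now (11) proves $\Pr\{\kappa_\theta(t)\le u\}\le Cu/\tau$ when $u/\tau$ is small, and this bound is trivial otherwise. Finally,
$$\mathbb E_\theta\,\delta_n(t)^2\le\int_0^1\Pr\{\kappa_\theta(t)\le(ns)^{-1/2}\}\,ds\le\frac C{\tau\sqrt n}.$$
Theorem 2 gives (2).

### 5.3 Part (b)

By (5) and Alexandrov's theorem, $F_t$ and all $\ell(\cdot,x_j)$ have second-order expansions outside a Borel null set $Z\subset M$. We show that $\mu_\theta\notin Z$ for almost every $\theta$, using the argument of Jensen's lemma [J].

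By Lemma 7(2), near any point there is a set $J$ of $m$ indices for which $y=(\ell(\cdot,x_j))_{j\in J}$ is a smooth chart. Fix the remaining coordinates of $\theta$. On a coordinate ball,
$$G_\theta=f(y)+\langle\theta_J,y\rangle,$$
where $f-B'|y|^2$ is concave for some $B'$.

Let $y,y'$ be minimizers for $\theta_J,\theta_J'$ lying in the concentric ball of one quarter the radius. Semiconcavity and minimality give, for $z$ in the full ball,
$$\begin{aligned}
f(z)&\le f(y)-\langle\theta_J,z-y\rangle+B'|z-y|^2,\\
f(z)&\ge f(y')-\langle\theta_J',z-y'\rangle,\\
f(y')&\ge f(y)-\langle\theta_J,y'-y\rangle .
\end{aligned}$$
Hence $\langle\theta_J-\theta_J',z-y'\rangle\le B'|z-y|^2$. Take $z-y'$ of length $|y-y'|$ in direction $\theta_J-\theta_J'$, or of length tending to zero if $y=y'$. This gives
$$|\theta_J-\theta_J'|\le4B'|y-y'|.$$

The values of $\theta_J$ having a minimizer in $Z$ within the smaller ball thus form a Lipschitz image of a null subset of $\mathbb R^m$. That image is null. Fubini's theorem and a finite cover of $M$ prove the claim.

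By (a), $\kappa_\theta(t)>0$ almost surely. The mean is therefore unique and its Hessian is positive definite. The pointwise expansion (10) applies and gives the CLT.

### 5.4 Part (c)

We use Le Cam's two-point bound [T, Chapter 2]. If two sample laws have bounded Kullback–Leibler divergence, then the sum of their squared-error risks is at least a constant times the squared distance between their parameters.

Let $P^*$ have exactly two means $p_0,p_1$. By Lemma 7(3), after relabeling the means, there are an index $j$ and disjoint closed balls $U_0,U_1$ around them such that
$$\min_{U_0}\ell(\cdot,x_j)-\max_{U_1}\ell(\cdot,x_j)=c_1>0.$$

Define a process as follows. With probability $1-s$, it is a constant curve drawn from $P^*$. With probability $s$, it jumps from $p_0$ to $p_1$ at a uniform time. Its marginal law is
$$(1-s)P^*+s\big((1-t)\delta_{p_0}+t\delta_{p_1}\big).$$

Choose $s$ small, and then $\tau$ small. All minimizers of $G_{\theta,t}=F_t+\langle\theta,\Phi\rangle$ then lie in $U_0\cup U_1$. Moreover,
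$$\Psi(\theta,t)=\min_{U_0}G_{\theta,t}-\min_{U_1}G_{\theta,t}$$
is bounded above by a negative constant at $t=0$ and is positive at $t=1$.

The function $\Psi$ is uniformly Lipschitz in $t$. So for large $n$, the set where $-c_1n^{-1/2}<\Psi(\theta,t)<0$ has length at least $cn^{-1/2}$.

Let $\theta'$ be obtained by increasing $\theta_j$ by $n^{-1/2}$. This increases $\Psi$ by at least $c_1n^{-1/2}$. On the set just described, the mean moves from $U_0$ to $U_1$. Therefore
$$\int_0^1d(\mu_\theta,\mu_{\theta'})^2\,dt\ge cn^{-1/2}.$$

For $\theta\in[\tau/3,2\tau/3]^N$, the two sample laws have divergence at most $C_\tau$, even if the mixture labels are observed. Apply Le Cam's bound and integrate over this smaller cube. ∎

## 6. Upper bounds for regression

### 6.1 A good event

On $\mathcal P_{\rm reg}$ we have $a_n^2\le e_n\le A/n$. On $\mathcal P_{\rm gen}$,
$$a_n\le\int_0^1\min\{1,A/(s\sqrt n)\}\,ds\le Cn^{-1/2}\log n.$$
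Since $\rho>\alpha/2$, in both cases $K^\alpha a_n$ decays as a power of $n$. Also $K^{1-2\rho}\asymp K^{\alpha+1}/n\asymp r_n$.

Put $T=\int_0^1S$. By (9) and $|\Delta_i(t)|\le2D$,
$$\|T\|_{L^k}\le C_ka_n,\qquad P_n\|\Delta\|^2\le2DT. \tag{12}$$
Define
$$\eta=(P_n\|\Delta\|^2)^{1/2}+\|\mathcal C_n-\mathcal C\|_{op}^{1/2}+\sup_{\|h\|\le1}\Big|(P_n-\mathbb E)|\langle V,h\rangle|\Big|.$$
By symmetrization and the contraction principle [LT, Theorem 4.12], the last term has $L^k$ norm at most $C_kn^{-1/2}$. Hence $\|\eta\|_{L^k}\le C_k\sqrt{a_n}$. Markov's inequality with large $k$ shows that
$$\mathcal G=\big\{\eta\le K^{-\alpha/2}/(8A^{3/2})\big\}\quad\text{satisfies}\quad\Pr(\mathcal G^c)\le C/n.$$

For every $h\in\mathscr H$,
$$\big|\langle\hat{\mathcal C}h,h\rangle^{1/2}-\langle\mathcal Ch,h\rangle^{1/2}\big|\le\eta\|h\|,\qquad
\Big|P_n|\langle\hat V,h\rangle|-\mathbb E|\langle V,h\rangle|\Big|\le\eta\|h\|. \tag{13}$$
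The min–max principle gives $|\hat\lambda_k^{1/2}-\lambda_k^{1/2}|\le\eta$. Thus, on $\mathcal G$,
$$\hat\lambda_K\ge K^{-\alpha}/(4A),\qquad\hat\lambda_{K+1}\le4AK^{-\alpha}. \tag{14}$$

We also have
$$d(\hat\beta(t),\beta(t))\le C\big(R(t)+|\hat b(t)-b(t)|\big).$$
When the right side is small, this follows from smoothness of the exponential map and parallel transport on compact sets. Otherwise it follows from $d\le D$. Consequently,
$$\mathcal R(\hat\beta)\le C\big(e_n+\mathbb E[\|\hat b-b\|^2;\mathcal G]\big). \tag{15}$$

### 6.2 The weighted fit

Work on $\mathcal G$. By construction, $P_nzz^\top=I_K$ and $P_nw^{-1}=2$.

For a unit vector $e\in\mathbb R^K$, put $h=\sum_{k\le K}e_k\hat\lambda_k^{-1/2}\hat\phi_k$. Then $e^\top z_i=\langle\hat V_i,h\rangle$ and $\langle\hat{\mathcal C}h,h\rangle=1$. By (14), $\eta\|h\|\le1/(4A)$. So (13) and (R3) give $P_n|e^\top z|\ge1/(2A)$. By Cauchy–Schwarz,
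$$P_n[w(e^\top z)^2]\ge\frac{(P_n|e^\top z|)^2}{P_nw^{-1}}\ge\frac1{8A^2}. \tag{16}$$

Let $Q$ be the projection onto the orthogonal complement of $\hat\phi_1,\dots,\hat\phi_K$, and put $\vartheta_k=\hat\lambda_k^{1/2}\langle b,\hat\phi_k\rangle$. Then
$$Y_i-\bar Y=z_i^\top\vartheta+u_i-\langle\Delta_i,b\rangle+\varepsilon_i,\qquad u_i=\langle\hat V_i,Qb\rangle+y_0-\bar Y.$$
We bound the three error terms separately.

First, $w\le1$ and $P_nzz^\top=I_K$ give
$$|P_nwzu|^2\le P_nu^2\le2\hat\lambda_{K+1}\|Qb\|^2+2(y_0-\bar Y)^2.$$
By (6) and (R1), $\mathbb E(y_0-\bar Y)^2\le C/n$.

Second, the weights ensure $|w_iz_i|\le\sqrt K$. Hence
$$|P_n[wz\langle\Delta,b\rangle]|\le\sqrt K\,P_n|\langle\Delta,b\rangle|\le D\sqrt K\,T.$$
This is where $L^1$ control suffices. On $\mathcal P_{\rm reg}$, this term has the same order $\sqrt{K/n}$ as the noise.

Third, (R1) gives $\mathbb E[|P_nwz\varepsilon|^2\mid X_1,\dots,X_n]\le AK/n$.

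Now $\|\hat b-b\|^2\le\|Qb\|^2+|\hat\vartheta-\vartheta|^2/\hat\lambda_K$. Combining the three bounds with (12), (14) and (16),
$$\mathbb E[\|\hat b-b\|^2;\mathcal G]\le C\big(\mathbb E[\|Qb\|^2;\mathcal G]+K^{\alpha+1}a_n^2\big). \tag{17}$$

### 6.3 The truncation error

Put $\mathcal E=\hat{\mathcal C}-\mathcal C$ and $L=(8A^2)^{1/\alpha}$. On $\mathcal G$, for $k\le K/L$, we have $\lambda_k\ge2\hat\lambda_{K+1}$. The identity $Q\mathcal E\phi_k=(\hat{\mathcal C}-\lambda_k)Q\phi_k$ therefore gives $\|Q\phi_k\|\le Ck^\alpha\|Q\mathcal E\phi_k\|$. Thus
$$\|Qb\|\le CK^{1/2-\rho}+C\sum_{k\le K/L}k^{\alpha-\rho}\|Q\mathcal E\phi_k\|. \tag{18}$$

**The class $\mathcal P_{\rm reg}$.** Since $2\alpha-2\rho<\alpha$, Cauchy–Schwarz bounds the sum by $K^{(\alpha+1)/2}\|\mathcal E\|_{HS}$. Theorem 2 gives $\mathbb E[\|Qb\|^2;\mathcal G]\le Cr_n$. With (15) and (17), this proves the upper bound in (3).

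**The class $\mathcal P_{\rm gen}$.** Write $\xi_k=\langle V,\phi_k\rangle$ and decompose
$$\mathcal E\phi_k=(\mathcal C_n-\mathcal C)\phi_k+P_n[\hat V\langle\Delta,\phi_k\rangle]+P_n[\Delta\xi_k].$$
The first term contributes at most $CK^{(\alpha+1)/2}\|\mathcal C_n-\mathcal C\|_{HS}$ to (18).

For the second term, any scalars $v_i$ satisfy $\|QP_n[\hat Vv]\|^2\le\hat\lambda_{K+1}P_nv^2$. By (14),
$$\sum_{k\le K}k^\alpha\|QP_n[\hat V\langle\Delta,\phi_k\rangle]\|^2\le CP_n\|\Delta\|^2.$$

For the third term, the empirical Gram matrix of $(\lambda_k^{-1/2}\xi_k)_{k\le K}$ has norm at most $1+\eta^2/\lambda_K\le2$. Apply the resulting Bessel inequality to each coordinate of $\Delta$ in an orthonormal basis of $\mathscr H$. This gives
$$\sum_{k\le K}k^\alpha\|P_n[\Delta\xi_k]\|^2\le CP_n\|\Delta\|^2.$$

Cauchy–Schwarz in (18), followed by (12), now yields
$$\mathbb E[\|Qb\|^2;\mathcal G]\le Cr_n+Ca_n\sum_{k\le K}k^{\alpha-2\rho}\le Cr_n+Ca_n\big(\log n+K^{\alpha+1-2\rho}\big).$$
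Since $K^\alpha a_n$ is bounded, the right side is at most $C(r_n+n^{-1/2}\log^2n)$. Also $e_n\le a_n$ and $K^{\alpha+1}a_n^2\le Cr_n\log^2n$. With (15) and (17), this proves the upper bound in (4).

### 6.4 The upper bounds in Theorem 5

The cut time is continuous, so $\{(p,x):d(x,\operatorname{Cut}p)\ge1/A\}$ is compact. The logarithm is smooth near this set. Hence $|\Delta_i(t)|\le CR(t)$, and
$$\mathbb E\,P_n\|\Delta\|^2\le C/n. \tag{19}$$

**(a)** Take $w=1$. The Gram matrix is then $I_K$, so (R3) is not needed. By (19), the term $\langle\Delta_i,b\rangle$ can be absorbed into $u_i$. The rest of the proof for $\mathcal P_{\rm reg}$ is unchanged.

Under the spacing condition, $\lambda_K\ge cK^{-\alpha}$, and $\lambda_k-\lambda_{K+1}\ge ck^{-\alpha}$ for $k\le K/2$. Replace $\mathcal G$ by $\{\|\mathcal E\|_{op}\le cK^{-\alpha}/2\}$. Its complement has probability $O(1/n)$ by (1). Weyl's inequality then gives (17), and (18) with $L=2$. The same conclusion follows.

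**(b)** Put $\omega=K^{-\alpha}$. By (6),
$$\tilde b-b=(\hat{\mathcal C}+\omega)^{-1}\big(-\omega b-P_n[\hat V\langle\Delta,b\rangle]+P_n[\hat V\varepsilon]\big).$$
The event $\|\mathcal E\|_{op}\le\omega$ has probability $1-O(1/n)$. On it, the resolvent identity bounds the first term by
$$2\|\omega(\mathcal C+\omega)^{-1}b\|\le CK^{1/2-\rho},$$
where we use $\rho<\alpha+1/2$. The second term has squared norm at most $D^2P_n\|\Delta\|^2/\omega$. The third has conditional second moment at most
$$\frac An\sum_k\frac{\hat\lambda_k}{(\hat\lambda_k+\omega)^2}\le\frac An\Big(\frac K\omega+\frac1{\omega^2}\sum_{k>K}\hat\lambda_k\Big).$$
Comparing with the projection onto $\phi_1,\dots,\phi_K$ gives
$$\mathbb E\sum_{k>K}\hat\lambda_k\le2\sum_{k>K}\lambda_k+2\,\mathbb EP_n\|\Delta\|^2\le CK^{1-\alpha}.$$
Each term therefore contributes $O(r_n)$, and the argument for (15) finishes the proof. ∎

## 7. Lower bounds for regression

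### 7.1 The term $r_n$

Fix $p\in M$ and a unit vector $e\in T_pM$, and put $\gamma(s)=\exp_p(se)$. Let $(\psi_k)$ be a periodized, compactly supported $C^1$ orthonormal wavelet basis of $L^2[0,1]$, in its usual order. Then
$$\sup_t\sum_{2^j<k\le2^{j+1}}|\psi_k(t)|\le C2^{j/2}.$$
For independent random signs $\zeta_k$ and a small constant $\sigma>0$, put
$$Z=\sigma\sum_kk^{-\alpha/2}\zeta_k\psi_k,\qquad X=\gamma(Z).$$

Since $\alpha>1$, the series converges uniformly, and $|Z|\le r_0$ for small $\sigma$. Lemma 7(1) gives $\mu\equiv p$ and $\kappa\ge c$. The eigenpairs are $(\sigma^2k^{-\alpha},\psi_ke)$, and Khintchine's inequality gives (R3). This process also avoids the cut locus and satisfies the spacing condition.

Let $J$ be a power of two with $K\le J<2K$. Take independent standard Gaussian noise and slopes
$$b_v=\sigma J^{-\rho}\sum_{J<k\le2J}v_k\psi_ke,\qquad v\in\{0,1\}^J.$$
Since $\rho>1/2$, we have $|b_v(t)|\le r_0$ for small $\sigma$. For large $A$, all these laws belong to $\mathcal P_{\rm reg}$ and satisfy the assumptions of Theorem 5. Neighboring vertices have sample divergence at most $n\sigma^4J^{-\alpha-2\rho}/2\le1/2$.

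The map $x\mapsto d(\gamma(-r_0),x)-r_0$ is 1-Lipschitz and sends $\gamma(s)$ to $s$ for $|s|\le r_0$. It converts any estimator of $\beta$ into an estimator of the real function $\langle b_v(\cdot),e\rangle$ with no larger loss.

Apply the two-point bound to each of the $J$ coordinates and sum, as in Assouad's lemma [T, Chapter 2]. The maximal risk is at least $cJ^{1-2\rho}\ge cr_n$. This proves the lower bounds in (3) and Theorem 5, and the $r_n$ part of (4).

### 7.2 The term $n^{-1/2}$

By Lemma 7(4), there is a law $Q^*$ on the net, with all weights positive, that has distinct means $p_0,p_1$. By Lemma 7(1)–(2), there are laws $Q_0,Q_1$ on the net whose Fréchet functions grow quadratically from $p_0,p_1$, respectively.

Put $s=n^{-1/2}$. Under hypothesis $i\in\{0,1\}$, define $X$ as follows:

- On $[0,s]$, it equals a single random point with law $(1-s)Q^*+sQ_i$.
- On $(s,1]$, it is an independent, time-rescaled copy of the process in Section 7.1.

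Take $b=0$ and independent standard Gaussian noise. Then $\beta=\mu$, and $\mu=p_i$ on $[0,s]$.

We check that both laws belong to $\mathcal P_{\rm gen}$ for large $A$, uniformly in large $n$.

- We have $\kappa\ge cs$ on $[0,s]$ and $\kappa\ge c$ elsewhere. Hence $|\{\kappa\le u\}|\le Cu$.
- The covariance is block diagonal. Its positive eigenvalues are $(1-s)\sigma^2k^{-\alpha}$, together with at most $m$ others bounded by $D^2$. This gives (R2).
- Each $\langle V,h\rangle$ is a sum of two independent centered variables. The first is a function of a finite random variable whose atom probabilities are bounded below. The second is a Rademacher series. Each has uniformly comparable $L^1$ and $L^2$ norms. By conditional Jensen, the $L^1$ norm of their sum dominates that of each summand. This gives (R3).

The two laws for one observation have Kullback–Leibler divergence at most $Cs^2$, because all weights of $Q^*$ are positive. The sample divergence is therefore bounded. The two slope curves are at squared distance $s\,d(p_0,p_1)^2$. Le Cam's bound gives risk at least $cn^{-1/2}$, completing the proof of Theorem 4. ∎

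The same two laws give this lower bound for estimating $\mu$. Since $e_n\le2An^{-1/2}$ on $\mathcal P_{\rm gen}$, the minimax rate for the mean curve on that class is exactly $n^{-1/2}$, on every compact manifold.

## 8. Scope

As in [LY], the curves are fully observed and $K$ depends on the smoothness parameters. A factor $\log^2n$ remains between the bounds in (4).

The proofs of Theorems 1 and 2 and of the regression upper bounds use only the geometry of a bounded set. They therefore also apply to data and slope curves in a bounded subset of a complete manifold, such as the positive definite matrices. In that case, truncate $|\hat b(t)|$ at the bound on $|b(t)|$; the constants then depend on the bounded set. Unbounded data are not treated here.

## References

[B] D. Bosq, *Linear Processes in Function Spaces*, Springer, 2000.

[BP] R. Bhattacharya and V. Patrangenaru, Large sample theory of intrinsic and extrinsic sample means on manifolds II, *Ann. Statist.* 33 (2005).

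[CH] X. Chang and Q. Hu, Manifold-valued functional data analysis: estimation and minimax rates, arXiv:2612.00697.

[DL] D. Drusvyatskiy and A. Lewis, Generic nondegeneracy in convex optimization, *Proc. Amer. Math. Soc.* 139 (2011).

[DLM] X. Dai, Z. Lin and H.-G. Müller, Modeling sparse longitudinal data on Riemannian manifolds, *Biometrics* 77 (2021).

[DM] X. Dai and H.-G. Müller, Principal component analysis for functional data on Riemannian manifolds and spheres, *Ann. Statist.* 46 (2018).

[E] B. Eckmann, Räume mit Mittelbildungen, *Comment. Math. Helv.* 28 (1954).

[EG] L. Evans and R. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[EH] B. Eltzner and S. Huckemann, A smeary central limit theorem for manifolds with application to high-dimensional spheres, *Ann. Statist.* 47 (2019).

[HH] P. Hall and J. Horowitz, Methodology and convergence rates for functional linear regression, *Ann. Statist.* 35 (2007).

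[HLW] T. Hotz, H. Le and A. Wood, Central limit theorem for intrinsic Fréchet means in smooth compact Riemannian manifolds, *Probab. Theory Related Fields* (2024); arXiv:2210.17191.

[HoH] T. Hotz and S. Huckemann, Intrinsic means on the circle: uniqueness, locus and asymptotics, *Ann. Inst. Statist. Math.* 67 (2015).

[J] R. Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations, *Arch. Rational Mech. Anal.* 101 (1988).

[LB] H. Le and D. Barden, On the measure of the cut locus of a Fréchet mean, *Bull. London Math. Soc.* 46 (2014).

[LH] A. Lytchak and S. Huckemann, Zero probability of the cut locus of a Fréchet mean on a Riemannian manifold, arXiv:2508.00747.

[LT] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[LY] Z. Lin and F. Yao, Intrinsic Riemannian functional data analysis, *Ann. Statist.* 47 (2019), 3533–3577.

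[N] Y. Nakabayashi, Gaussian fluctuations of the gradient of the Fréchet function and nonstandard asymptotics of sample Fréchet means, arXiv:2610.28301.

[QYY] R. Qiu, Y. Yao and Z. Yu, Moving cut loci and Gaussian fluctuations of intrinsic Huber means on compact Riemannian manifolds, arXiv:2611.15177.

[SLY] L. Shao, Z. Lin and F. Yao, Intrinsic Riemannian functional data analysis for sparse longitudinal observations, *Ann. Statist.* 50 (2022).

[T] A. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.

[V] A. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.

[VW] A. van der Vaart and J. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.

[YC] M. Yuan and T. Cai, A reproducing kernel Hilbert space approach to functional linear regression, *Ann. Statist.* 38 (2010).
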